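\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Normal}{\mathrm N}

\title{Sharp Consistency of Graphical Model-based Clustering:\\ A Necessary and Sufficient Condition for the Bayesian Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bayesian spanning forest clusters data without specifying a distribution for each cluster. Its posterior is known to concentrate on the true partition when there are $o(\sqrt n)$ clusters and every within-cluster kernel value exceeds every between-cluster value by a factor exponential in the sample size $n$. We replace this sufficient condition by one that is necessary and sufficient. For every data set and any number of clusters, the posterior probability of a wrong partition lies between $\Xi/(1+\Xi)$ and $\Xi$, where $\Xi$ is an explicit function of within-cluster effective resistances and between-cluster weights. We then find the sharp separation threshold of the model for spherical Gaussian clusters of size $n^{1-o(1)}$, in every dimension $p$. The threshold for the squared distance between means equals the information-theoretic value $8\log n$ if and only if $p\le\alpha_*\log n$, where $\alpha_*\approx2.339$. It is asymptotic to $2(\sqrt{10}-\sqrt3)\sqrt{p\log n}$ when $p/\log n\to\infty$. Below the threshold, no bandwidth, prior on the number of clusters or hyperprior gives consistency.
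\end{abstract}

\noindent\textit{Keywords:} Effective resistance; Exact recovery; Gaussian oracle; Misspecified model; Node partition; Phase transition.

\section{Introduction}

A Bayesian clustering method should put its posterior mass on the true partition when the clusters are far enough apart. Mixture models can fail this test. Their posterior may overestimate the number of clusters because of the prior \citep{MH14} or because the component family is slightly wrong \citep{CCB21}. The Bayesian spanning forest (BSF) of \citet{DR24} has no component family. It joins the points of each cluster by a latent tree and sums over the trees.

\citet[Theorem~3.4]{ZDR24} proved that the BSF can be consistent when the data do not come from a forest. Let $K_0$ be the true number of clusters, $\varepsilon_n$ the largest kernel value between clusters, $\gamma_n$ the smallest within a cluster, and $\delta_n\lambda_n$ the weight attached to each tree. Their theorem requires $K_0=o(\sqrt n)$, a nearly flat root kernel and, with probability tending to one,
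\begin{equation}\label{eq:old}
\frac{\varepsilon_n}{\delta_n\lambda_n}\precsim(K_0-1+\iota_1)^{-n},\qquad
\frac{\delta_n\lambda_n}{\gamma_n}\precsim(K_0+1+\iota_2)^{-n}
\end{equation}
for constants $\iota_1,\iota_2>0$. For Gaussian clusters in $\mathbb R^p$ with signal-to-noise ratio $\Delta$, their Corollary~4.3 gives consistency when $\Delta^2/(p\vee\log n)\to\infty$. These are the strongest consistency guarantees for the misspecified BSF that we know of. They leave open what the model needs, and how it compares with the best possible method. For a fixed number of spherical Gaussian clusters of equal size, the information-theoretic threshold is $\Delta^2=4\{1+\sqrt{1+K_0p/(n\log n)}\}\log n$ \citep{CY21,N22}. This is about $8\log n$ when $p=o(n\log n)$.

Related questions have been studied in two other settings. With a geometric prior and a flat root kernel, the BSF posterior is the random rooted forest studied by \citet{AG18}. \citet{AGMQ19} and \citet{ADK21} found phase transitions for its two-point correlations on particular graphs, including two-community mean-field graphs and bottleneck graphs. \citet{HS25} and \citet{BS26} prove consistency for spatial partition models, in which spanning trees define the prior rather than the likelihood.

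We determine when the BSF posterior is consistent. The contributions are as follows.
\begin{enumerate}
\item We bound the posterior error from both sides at every sample size, and the ratio of the bounds tends to one as the error tends to zero. This gives a necessary and sufficient condition for consistency, with no assumption on the law of the data, the number or sizes of the clusters, or the flatness of the root kernel.
\item In terms of $\varepsilon_n$ and $\gamma_n$ alone, we replace the exponential rates in \eqref{eq:old} by the optimal rates, which are polynomial.
\item For spherical Gaussian clusters we find the threshold for $\Delta$, including its constant, for every sequence of dimensions. Its square has order $\log n+\sqrt{p\log n}$. The converse holds for data-driven hyperparameters and for known $K_0$.
\item We show that the BSF reaches the limit $8\log n$, without knowing $K_0$, up to an explicit critical dimension $\alpha_*\log n$ and not beyond it.
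\end{enumerate}

\section{Graphical model-based clustering}

\subsection{Notation}

The data are $y^{(n)}=(y_1,\ldots,y_n)$, and $[n]=\{1,\ldots,n\}$. Partitions $\V=\{V_1,\ldots,V_K\}$ of $[n]$ are unordered. As in \citet{ZDR24}, the leaf kernel is symmetric, with values $f_{ij}=f_{ji}>0$. The root kernel has values $r_i=r(y_i)>0$, and $r(V)=\sum_{i\in V}r_i$.

For $V\subset[n]$, the Laplacian $L_V$ has off-diagonal entries $-f_{ij}$, $i,j\in V$, and zero row sums. We write $L_V^+$ for its pseudoinverse, $e_i$ for a coordinate vector, and $|\cdot|$ for a determinant or a cardinality. The effective resistance within $V$ is
\[
R_{ij}=(e_i-e_j)^\top L_V^+(e_i-e_j).
\]
We use the series and parallel laws, and Rayleigh's principle that raising a weight $f_{st}$ cannot raise $R_{ij}$ \citep[Chapter~2]{LP16}. In particular, $R_{ij}\ge1/d_i$ for $j\ne i$, where $d_i=\sum_{t\in V\setminus\{i\}}f_{it}$.

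The relations $\precsim$, $\succsim$ and $\asymp$ hide positive constants that do not depend on $n$ or $p$. ``With high probability'' means with probability tending to one. We write $X\le n^{o_P(1)}Y$ if, for each fixed $\eta>0$, $X\le n^\eta Y$ with high probability.

\subsection{Integrated posterior under the Bayesian spanning forest model}

A rooted spanning forest is an acyclic graph on $[n]$ with one root marked in each tree. Its likelihood, or weight, is the product of $r_i$ over the roots and $f_{ij}$ over the edges. The prior gives each rooted forest with $K$ trees a mass proportional to $w_K\ge0$, and we set $w_K=0$ for $K\notin[n]$. Summing over the forests that induce a given partition yields
\begin{equation}\label{eq:post}
\Pi(\V\mid y^{(n)})\propto w_{|\V|}Z(\V),\qquad
Z(\V)=\prod_{V\in\V}\Big[r(V)\sum_{\text{trees $E$ spanning }V}\ \prod_{\{i,j\}\in E}f_{ij}\Big].
\end{equation}
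The three main choices of prior are
\begin{equation}\label{eq:priors}
\text{(a) }w_K=\lambda_n^K,\qquad\text{(b) }w_K=K!\,\lambda_n^K,\qquad\text{(c) }w_K=1(K=K_0).
\end{equation}
Choice (a) is the geometric prior of \citet{DR24}. Choice (b) results when each of the $K!$ labelings of a partition receives weight $\lambda_n^K$, which is the convention of \citet{ZDR24}. Choice (c) describes a known number of clusters.

\section{Problem setup and main results}

\subsection{Label oracle}

For each $n$, let $\V^0=\{V_1^0,\ldots,V_{K_0}^0\}$ be the true, or oracle, partition, and let $n_k=|V_k^0|$. The data have an arbitrary joint law $P_0^{(n)}$. Every object may depend on $n$.

\begin{definition}
The posterior is \emph{consistent} if $\Pi(\V\ne\V^0\mid y^{(n)})\to0$ in $P_0^{(n)}$-probability, or equivalently in $P_0^{(n)}$-mean.
\end{definition}

Let $\bar r_k$ be the probability vector on $V_k^0$ with entries $r_j/r(V_k^0)$. For $i\in V_k^0$, define
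\[
b_i=\sum_{j\notin V_k^0}f_{ij},\qquad G_i=(e_i-\bar r_k)^\top L_{V_k^0}^+(e_i-\bar r_k).
\]
Thus $b_i$ measures how strongly $i$ is tied to the other clusters, and $G_i$ how weakly it is tied to its own. From now on, $R_{ij}$ and $d_i$ are computed within the oracle cluster of $i$. The vectors $(L_{V_k^0}^+)^{1/2}e_i$ have squared pairwise distances $R_{ij}$, and squared distances $G_i$ to their $\bar r_k$-weighted mean. Hence
\begin{equation}\label{eq:GR}
G_i\le\sum_{j\in V_k^0}\frac{r_jR_{ij}}{r(V_k^0)},\qquad
\sum_{i\in V_k^0}r_iG_i=\frac1{2r(V_k^0)}\sum_{i,j\in V_k^0}r_ir_jR_{ij}.
\end{equation}

\subsection{Main results}

The posterior can err by splitting a cluster, by merging two clusters, or by transferring points between clusters. The corresponding statistics are
\[
S=\sum_{i=1}^nr_iG_i,\qquad
M=\sum_{k=1}^{K_0}\frac{\sum_{i\in V_k^0}b_i}{r(V_k^0)},\qquad
T=\sum_{i=1}^nb_iG_i.
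\]
When $r\equiv1$, we have $S=\sum_k\operatorname{tr}L_{V_k^0}^+$, and $M$ is the ratio cut of $\V^0$. Assume $w_{K_0}>0$, since otherwise $\V^0$ has no posterior mass. Put
\[
\lambda_\pm=\frac{w_{K_0\pm1}}{w_{K_0}},\qquad \Xi=\lambda_+S+\lambda_-M+SM+T.
\]

\begin{assumption}\label{a:prior}
$w_{K_0\pm j}/w_{K_0}\le j!\,\lambda_\pm^j$ for all $j\ge1$ and both signs.
\end{assumption}

\begin{remark}
Assumption~\ref{a:prior} holds for all three priors in \eqref{eq:priors}, whatever $K_0$ is. It holds for every log-concave sequence without internal zeros, which covers (a) and (c). For (b) it follows from $K_0+i\le i(K_0+1)$ for $i\ge1$, and $i(K_0-i+1)\ge K_0$ for $1\le i\le K_0$.
\end{remark}

\begin{theorem}[Necessary and sufficient condition under BSF]\label{thm:main}
Under Assumption~\ref{a:prior}, for every $n$, every data set and every partition $\V^0$,
\begin{equation}\label{eq:main}
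\frac{\Xi}{1+\Xi}\ \le\ \Pi(\V\ne\V^0\mid y^{(n)})\ \le\ \Xi .
\end{equation}
Consequently, the posterior is consistent if and only if $\Xi\to0$ in $P_0^{(n)}$-probability. The lower bound in \eqref{eq:main} holds without Assumption~\ref{a:prior}.
\end{theorem}

The proof is in Section~\ref{sec:gf}. The remaining results use the root kernel condition of \citet{ZDR24}.

\begin{assumption}\label{a:root}
$r_i\asymp\delta_n$ uniformly in $i$, for a deterministic sequence $\delta_n>0$.
\end{assumption}

\begin{corollary}[Optimal pairwise conditions]\label{cor:pair}
Suppose Assumption~\ref{a:root} holds. Let $q_n=\delta_n\lambda_n$ for prior (a) and $q_n=K_0\delta_n\lambda_n$ for prior (b). The posterior is consistent if, in probability,
\begin{equation}\label{eq:new}
nK_0\,\varepsilon_n/q_n\to0\qquad\text{and}\qquad K_0\,q_n/\gamma_n\to0.
\end{equation}
Both conditions are necessary when there are $K_0\ge2$ clusters of a common size at least two, and $f_{ij}$ equals $\gamma_n$ within clusters and $\varepsilon_n$ between them.
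\end{corollary}

\begin{proof}
Comparison with the complete graph of constant weight $\gamma_n$ gives $R_{ij}\le2/(n_k\gamma_n)$ on $V_k^0$. Also $b_i\le(n-n_k)\varepsilon_n$. By \eqref{eq:GR},
\[
S\precsim K_0\delta_n/\gamma_n,\qquad M\precsim nK_0\varepsilon_n/\delta_n,\qquad T\le2nK_0\varepsilon_n/\gamma_n.
\]
Since $\lambda_+\precsim q_n/\delta_n$ and $\lambda_-\le\delta_n/q_n$, condition \eqref{eq:new} implies $\Xi\to0$. In the stated special case, the bounds on $S$, $M$ and $\lambda_\pm$ are attained up to constants.
\end{proof}

\begin{remark}
Condition \eqref{eq:old} implies \eqref{eq:new} for every $K_0\le n$, with $\varepsilon_n=0$ if $K_0=1$. Thus Corollary~\ref{cor:pair} contains Theorem~3.4 of \citet{ZDR24}. Theorem~\ref{thm:main} also covers elongated clusters, for which $\gamma_n<\varepsilon_n$. If each cluster is connected through pairs with $f_{ij}\ge\gamma_n'$, then $R_{ij}\le n/\gamma_n'$, and $n^2(\varepsilon_n/q_n+q_n/\gamma_n')\to0$ suffices.
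\end{remark}

\begin{remark}[Known number of clusters]
Under prior (c), consistency is equivalent to $SM+T\to0$. No other prior can do better, because every prior satisfies
\begin{equation}\label{eq:anyprior}
\Pi(\V^0\mid y^{(n)})\le(1+SM+T)^{-1}.
\end{equation}
Under prior (a), the infimum of $\Xi$ over $\lambda_n$ is $2\sqrt{SM}+SM+T$. For consistency, knowing $K_0$ is therefore equivalent to knowing the best $\lambda_n$.
\end{remark}

\subsection{Gaussian-BSF}

The Gaussian-BSF uses $f_{ij}=(2\pi\sigma^2)^{-p/2}\exp\{-\|y_i-y_j\|^2/(2\sigma^2)\}$ on $\mathbb R^p$. We write $\theta=\sigma^{-2}$ and consider the following oracle, with the noise variance scaled to one.

\begin{assumption}\label{a:gauss}
For $i\in V_k^0$, $y_i=\mu_k+\xi_i$, where the $\xi_i$ are independent $\Normal(0,I_p)$ vectors. Moreover, $K_0\ge2$ and $\min_kn_k=n^{1-o(1)}$.
\end{assumption}

The means and the dimension $p=p_n\ge1$ are arbitrary, and $K_0=n^{o(1)}$ may diverge. Let $\Delta=\min_{k\ne k'}\|\mu_k-\mu_{k'}\|$. Set
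\[
c=\frac{2\log n}p,\qquad \phi(v)=v-1-\log v,
\]
and let $\bar v>1$ solve $\phi(\bar v)=c$. Define
\begin{align*}
h_s(v)&=c-\log(1+s)-\frac{sv}{1+s},&
\ell_\theta(v)&=\min_{0<s\le\theta}\frac\theta s\,h_s(v),\\
\Gamma(\theta)&=\max_{1\le v\le\bar v}\{-\phi(v)-\ell_\theta(v)\},&
\tau(\theta)&=\frac{1+2\theta}\theta\,\{2c-\log(1+2\theta)+\Gamma(\theta)\}.
\end{align*}
To interpret these functions, drop the normalizing constant of the kernel. A point with $\|\xi_i\|^2=pv$ then has degree $d_i$ of about $e^{p\ell_\theta(v)/2}$, and the average of $1/d_i$ is about $e^{p\Gamma(\theta)/2}$. The threshold is $\Delta_*$, where
\begin{equation}\label{eq:thr}
\Delta_*^2=p\tau_*,\qquad \tau_*=\max\Big\{4c,\ \inf_{\theta>0}\tau(\theta)\Big\}.
\end{equation}
Note that $4cp=8\log n$. Let $c^\dagger=3\log(4/3)\approx0.863$. Put $\theta_*=1$ if $c\ge c^\dagger$, and otherwise let $\theta_*$ minimize $\tau$ on $(0,\bar v-1]$. Lemma~\ref{lem:thr} shows that a minimizer exists.

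\begin{theorem}[Sharp threshold under Gaussian-BSF]\label{thm:gauss}
Suppose Assumptions~\ref{a:root} and \ref{a:gauss} hold, and fix $\iota\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\Delta\ge(1+\iota)\Delta_*$, the posterior is consistent under each prior in \eqref{eq:priors}, with
\[
\sigma^2=1/\theta_*,\qquad \delta_n\lambda_n=(2\pi\sigma^2)^{-p/2}\,e^{-p\Gamma(\theta_*)/2}\,n^{-1-\eta_0}.
\]
Here $\eta_0>0$ is any constant that is sufficiently small in terms of $\iota$.
\item[(ii)] If $\Delta\le(1-\iota)\Delta_*$, then $\Pi(\V^0\mid y^{(n)})\to0$ in probability for every choice of $\sigma$ and $(w_K)$. The same holds when the posterior is averaged over any data-dependent distribution of $(\sigma,(w_K))$ that is invariant under reordering the observations.
\end{enumerate}
\end{theorem}

The hyperparameters in (i) depend only on $(n,p,\iota)$. Part (ii) includes empirical Bayes rules and hyperpriors. The proof is in Section~\ref{sec:gaussproof}.

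\section{Concrete examples}

\subsection{Low dimensions}

Define
\[
\alpha_*=\max_{1/3<a<1}\frac{2(3a-1)}{-(1+a)\log(1-a^2)}\approx2.339.
\]

\begin{corollary}[Critical dimension]\label{cor:low}
We have $\Delta_*^2=8\log n$ if and only if $p\le\alpha_*\log n$. If $\liminf p/\log n>\alpha_*$, then $\liminf\Delta_*^2/(8\log n)>1$.
\end{corollary}

For $p\le2.3\log n$, the hyperparameters in Theorem~\ref{thm:gauss}(i) reduce to $\sigma^2=1$ and $\delta_n\lambda_n=(8\pi)^{-p/2}n^{-\eta_0}$. In fixed dimension, a bandwidth equal to the noise level and a slowly vanishing penalty thus attain the information-theoretic threshold.

\subsection{High dimensions}

\begin{corollary}\label{cor:high}
For all $n\ge2$ and $p\ge1$, $\Delta_*^2\asymp\log n+\sqrt{p\log n}$. If $p/\log n\to\infty$, then
\[
\Delta_*^2=\{2(\sqrt{10}-\sqrt3)+o(1)\}\sqrt{p\log n},\qquad
\frac1{\theta_*}=\{1+o(1)\}\sqrt{\frac{5p}{8\log n}}.
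\]
\end{corollary}

In this regime the BSF recovers the partition although the distance between the means is of smaller order than the radius $\sqrt p$ of a cluster. It still needs more separation than the optimal method of \citet{CY21}. Both corollaries are proved in Section~\ref{sec:thr}.

\begin{remark}[General covariances]
Let the Gaussian clusters have arbitrary number, sizes and covariances, with all eigenvalues at most $\Lambda_{\max}$. Put $\rho^2=\Lambda_{\max}(2p+6\log n)$. By \eqref{eq:chi} below, with high probability every point is within $\rho$ of its mean. Suppose $\Delta\ge5\rho$ and take $\sigma^2=\rho^2/(2\log n)$. In units of $(2\pi\sigma^2)^{-p/2}$, we get $\gamma_n\ge n^{-4}$ and $\varepsilon_n\le n^{-9}$. Corollary~\ref{cor:pair} then gives consistency with $\delta_n\lambda_n=n^{-13/2}$ in the same units.
\end{remark}

\section{Main proof and useful techniques}

Section~\ref{sec:gf} proves Theorem~\ref{thm:main}. It treats all partitions at once through a generating function, which avoids the factor $K^n$ behind \eqref{eq:old}. Section~\ref{sec:res} proves the resistance estimate needed for Theorem~\ref{thm:gauss}.

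\subsection{Counting forests by trees and crossing edges}\label{sec:gf}

The next identity follows by expanding the determinant in principal minors and applying the all-minors matrix-tree theorem.

\begin{lemma}[\citealp{C82}]\label{lem:forest}
Let $L$ be the Laplacian of nonnegative symmetric weights on $[n]$, and let $Q=\operatorname{diag}(r_1,\ldots,r_n)$. The coefficient of $t^K$ in $|L+tQ|$ is the total weight of the rooted spanning forests with $K$ trees.
\end{lemma}

Call an edge \emph{crossing} if it joins two oracle clusters. Write $L_{[n]}=L^0+B$, where $L^0$ is block diagonal with blocks $L_{V_k^0}$, and $B$ is the Laplacian of the crossing edges. Define
\[
\mathcal Z(x,t)=\frac{|L^0+xB+tQ|}{Z(\V^0)\,t^{K_0}}.
\]
The coefficient of $x^mt^j$ is the total weight of the rooted forests with $m$ crossing edges and $K_0+j$ trees, divided by $Z(\V^0)$. A forest induces $\V^0$ if and only if $m=j=0$.

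\begin{lemma}\label{lem:gf}
The coefficients of $t$, $x/t$ and $x$ in $\mathcal Z$ are $S$, $M$ and $SM+T$, respectively. Every coefficient of $\mathcal Z$ is at most the corresponding coefficient of $\exp(tS+xM/t+xT)$.
\end{lemma}

\begin{proof}
Choose a $Q$-orthonormal basis $u_1,\ldots,u_n$ with $L^0u_j=\nu_jQu_j$, each vector supported on one oracle cluster. For $k\le K_0$ take $u_k=\mathbf 1_{V_k^0}/\sqrt{r(V_k^0)}$, so that $\nu_k=0$. The other $\nu_j$ are positive. The matrix $\tilde B=(u_j^\top Bu_{j'})$ is positive semidefinite. Since $B$ has no off-diagonal entries within a cluster, the diagonal entries of $\tilde B$ are $\beta_j=\sum_ib_iu_j(i)^2$.

Let $A=\sum_{j>K_0}u_ju_j^\top/\nu_j$. From $\sum_ju_ju_j^\top=Q^{-1}$ we get $L^0Ae_i=e_i-\bar r_k$ for $i\in V_k^0$. Hence $G_i=(Ae_i)^\top L^0Ae_i=A_{ii}$, and
\[
S=\sum_{j>K_0}\frac1{\nu_j},\qquad M=\sum_{k\le K_0}\beta_k,\qquad T=\sum_{j>K_0}\frac{\beta_j}{\nu_j}.
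\]
Changing basis and expanding in the principal minors of $\tilde B$ gives
\[
|L^0+xB+tQ|=|Q|\sum_{I\subset[n]}x^{|I|}\,|\tilde B_I|\prod_{j\notin I}(\nu_j+t).
\]
The coefficient of $x^0t^{K_0}$ is $Z(\V^0)=|Q|\prod_{j>K_0}\nu_j$. Hadamard's inequality gives $|\tilde B_I|\le\prod_{j\in I}\beta_j$, with equality for $|I|\le1$. Therefore $\mathcal Z$ is bounded coefficientwise by
\[
\prod_{k\le K_0}\Big(1+\frac{x\beta_k}t\Big)\prod_{j>K_0}\Big(1+\frac t{\nu_j}+\frac{x\beta_j}{\nu_j}\Big),
\]
with equality in degrees zero and one in $x$. Reading off those coefficients proves the first claim. Replacing each factor $1+z$ by $e^z$ proves the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_j$ be the coefficient of $t^j$ in $\mathcal Z(1,t)$. By \eqref{eq:post},
\[
\Pi(\V^0\mid y^{(n)})^{-1}=\sum_j\frac{w_{K_0+j}}{w_{K_0}}z_j .
\]
All coefficients of $\mathcal Z$ are nonnegative, so Lemma~\ref{lem:gf} gives $z_0\ge1+SM+T$, $z_1\ge S$ and $z_{-1}\ge M$. The sum is therefore at least $1+\Xi$, which proves the lower bound.

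For the upper bound we may assume $\Xi<1$. For $j\ge0$, Lemma~\ref{lem:gf} gives
\[
z_j\le e^T\sum_{i\ge0}\frac{S^{i+j}M^i}{(i+j)!\,i!}\le e^{SM+T}\frac{S^j}{j!},
\]
and likewise $z_{-j}\le e^{SM+T}M^j/j!$. By Assumption~\ref{a:prior},
\[
\Pi(\V^0\mid y^{(n)})^{-1}\le e^{SM+T}\Big[1+\sum_{j\ge1}\{(\lambda_+S)^j+(\lambda_-M)^j\}\Big]\le\frac{e^{SM+T}}{1-\lambda_+S-\lambda_-M}.
\]
Hence $\Pi(\V^0\mid y^{(n)})\ge(1-SM-T)(1-\lambda_+S-\lambda_-M)\ge1-\Xi$.
\end{proof}

\subsection{Bounding the effective resistances}\label{sec:res}

From here on we work under Assumptions~\ref{a:root} and \ref{a:gauss}, and rescale so that $f_{ij}=\exp(-\theta\|y_i-y_j\|^2/2)$ and $r_i\asymp1$. A forest with $K$ trees has $n-K$ edges, so this only multiplies $w_K$ by $\{\delta_n(2\pi\sigma^2)^{p/2}\}^K$. Put
\[
N=\log n,\qquad H=N+\sqrt{pN},\qquad \omega=1\wedge\sqrt c,\qquad v_i=\|\xi_i\|^2/p.
\]
Then $\omega H\asymp\omega^2(p+N)\asymp N$. For $\xi\sim\Normal(0,I_p)$, direct integration gives
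\begin{equation}\label{eq:mgf}
n\,\E e^{-s\|x-\xi\|^2/2}=\exp\{p\,h_s(\|x\|^2/p)/2\}.
\end{equation}
We also use the Chernoff bound and the bound of \citet{LM00}: for $v\ge1$ and $t>0$,
\begin{equation}\label{eq:chi}
P(v_i\ge v)\le e^{-p\phi(v)/2},\qquad P\big(|pv_i-p|\ge2\sqrt{pt}+2t\big)\le2e^{-t}.
\end{equation}
In particular, $\max_iv_i\le2+3c$ with high probability.

The approximation $R_{ij}\approx1/d_i+1/d_j$ is due to \citet{LRH14} for random neighborhood graphs in fixed dimension. We need an upper bound that holds in all dimensions, for the most extreme sample points, and when a degree is dominated by a few neighbors. This last regime is the glassy phase of a kernel density estimator. The minimization over $s$ in $\ell_\theta$ is the formula of \citet{BM24} for that phase, applied here also at points of atypical norm.

For $0\le a<1$, let
\[
\kappa(a,v)=a^2v+\phi(1-a),\qquad D(a,v)=(1-a)^2v+1-a.
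\]
The function $\kappa(\cdot,v)$ is convex and increases from $0$ to $\infty$. Let $a^\circ(v)$ solve $\kappa(a,v)=c$.

\begin{lemma}\label{lem:ell}
Let $a(v)=\min\{\theta/(1+\theta),a^\circ(v)\}$. The minimum defining $\ell_\theta(v)$ is attained at $s(v)=a(v)/\{1-a(v)\}$, and
\[
\ell_\theta(v)=c-\kappa(a(v),v)-\theta D(a(v),v),\qquad \ell_\theta'(v)=-\theta\{1-a(v)\}.
\]
If $\theta\asymp\omega$ and $v\le2+3c$, then $a(v)\asymp\omega$.
\end{lemma}

\begin{proof}
With $a=s/(1+s)$, we have $h_s=c-\kappa-sD$ and $\partial_s(h_s/s)=(\kappa-c)/s^2$. The second identity locates the unique minimizer. There, either $s=\theta$ or $\kappa=c$, so the first identity gives the value. The derivative follows from the envelope theorem. Finally, $\kappa(a,v)\le a^2(v+1)$ for $a\le1/2$, so $a^\circ(v)\ge\min\{1/2,\sqrt{c/(v+1)}\}\succsim\omega$.
\end{proof}

We bound $R_{ij}$ by finding many disjoint paths from $i$ to $j$. The next lemma finds one path in a small subsample by a truncated second moment argument.

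\begin{lemma}\label{lem:path}
Fix $\eta\in(0,1)$. Let $\theta\precsim\omega$, $0<a\le\theta/(1+\theta)$, $1\le v\le2+3c$ and $\kappa(a,v)\le(1-\eta)c$. Put
\[
m=\lceil\sqrt N\rceil,\qquad \Lambda=e^{p\kappa(a,v)/2}n^{\eta/4}\le n,\qquad n'=\lceil\Lambda n^{\eta/4}\rceil.
\]
Let $\zeta_0,\zeta_{3m}$ be fixed points of squared norm at most $pv$, and let $A_1,\ldots,A_{3m-1}$ be independent $\Normal(0,I_p)$ samples of size $n'$. With probability $1-o(1)$, uniformly in these parameters, there are $\zeta_i\in A_i$ such that
\begin{equation}\label{eq:step}
\theta\|\zeta_i-\zeta_{i-1}\|^2\le\theta pD(a,v)+\eta N,\qquad1\le i\le3m.
\end{equation}
\end{lemma}

\begin{proof}
All densities and integrals are with respect to standard Gaussian measure.

\smallskip\noindent\textit{Step 1: an autoregressive chain.}
Consider the transition $\zeta'=a\zeta+\sqrt{1-a}\,\xi$, with density $\mathsf k(\zeta,\zeta')$. It is reversible for $\Normal(0,I_p/(1+a))$, whose density we denote by $\pi$. The ratio $\mathcal M_j(\zeta,\zeta')$ of the $j$-step transition density to $\pi(\zeta')$ satisfies
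\[
\log\mathcal M_j=-\frac p2\log(1-a^{2j})+\frac{(1+a)\{2a^j\langle\zeta,\zeta'\rangle-a^{2j}(\|\zeta\|^2+\|\zeta'\|^2)\}}{2(1-a^{2j})}.
\]
Let $\mathbb B=\{\zeta:\|\zeta\|^2\le7(p+N)\}$. Since $a$ is bounded away from one and $a^2(p+N)\precsim N$, the right side is $O(a^{j-2}N)$ on $\mathbb B^2$. Thus
\begin{equation}\label{eq:mix}
\mathcal M_j=1+o(1)\quad\text{uniformly on $\mathbb B^2$ and in $j\ge\sqrt m$.}
\end{equation}

Call an ordered pair $(\zeta,\zeta')$ \emph{good} if $\mathsf k(\zeta,\zeta')\le\Lambda$, $\zeta'\in\mathbb B$, and its length satisfies \eqref{eq:step}. Start the chain at a point of squared norm at most $pv$. Every state $\zeta$ is then Gaussian with covariance at most $I_p$, and $\E\|\zeta\|^2\le pv$ because $v\ge1$. For one transition,
\[
\log\mathsf k(\zeta,\zeta')=-\frac p2\log(1-a)-\frac a2\|\xi\|^2+\frac{a^2}2\|\zeta\|^2+a\sqrt{1-a}\,\langle\zeta,\xi\rangle .
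\]
This has mean at most $p\kappa(a,v)/2$ and variance $O(a^2(p+N))=O(N)$. Similarly, $\theta\|\zeta'-\zeta\|^2$ has mean at most $\theta pD(a,v)$ and variance $O(N)$, while $\|\zeta'\|^2$ has mean at most $6(p+N)$ and variance $O(p+N)$. By Chebyshev's inequality, each transition is good with probability $1-O(1/N)$. By \eqref{eq:mix}, at any time $i\ge m$ the chain lies in $\mathbb B\cap\{\pi<1/n\}$ with probability $O(1/n)$.

\smallskip\noindent\textit{Step 2: first moment.}
Define $\mathcal G(\zeta_1,\ldots,\zeta_{3m-1})$ by
\begin{equation}\label{eq:pivot}
\mathcal G=\prod_{i=1}^{j}\mathsf k(\zeta_{i-1},\zeta_i)\cdot\frac1{\pi(\zeta_j)}\cdot\prod_{i=j}^{3m-1}\mathsf k(\zeta_{i+1},\zeta_i).
\end{equation}
By reversibility, this does not depend on $j\in\{0,\ldots,3m\}$. Let $\mathcal A_1$ be the set on which $(\zeta_{i-1},\zeta_i)$ is good for $1\le i\le2m$ and $\pi(\zeta_i)\ge1/n$ for $m\le i\le2m$. Let $\mathcal A_2$ be the set on which $(\zeta_{i+1},\zeta_i)$ is good for $m\le i<3m$.

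We have $\int\mathcal G=\mathcal M_{3m}(\zeta_0,\zeta_{3m})=1+o(1)$. Next, $\int\mathcal G1_{\mathcal A_1}$ is the expectation of $1_{\mathcal A_1}\mathcal M_m(\zeta_{2m},\zeta_{3m})$ for the chain started at $\zeta_0$. It equals $1+o(1)$ by Step~1, as $m=o(N)$. The same holds for $\mathcal A_2$, using the chain started at $\zeta_{3m}$. Hence $\tilde{\mathcal G}=\mathcal G1_{\mathcal A_1\cap\mathcal A_2}$ has integral $1+o(1)$.

Let $W$ be the average of $\tilde{\mathcal G}$ over $A_1\times\cdots\times A_{3m-1}$. Then $\E W=1+o(1)$, and the required path exists whenever $W>0$.

\smallskip\noindent\textit{Step 3: second moment.}
For $I\subset[3m-1]$, let $\tilde{\mathcal G}_I$ be the integral of $\tilde{\mathcal G}$ over the coordinates outside $I$. Grouping pairs of tuples by the set on which their indices agree gives
\[
\E W^2\le\sum_I(n')^{-|I|}\int\tilde{\mathcal G}_I^2\le\E W\sum_I(n')^{-|I|}\sup\tilde{\mathcal G}_I .
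\]
The points of $I$ cut $[0,3m]$ into $|I|+1$ closed intervals. Select one, $[i,j]$, that meets $[m,2m]$, and use \eqref{eq:pivot} with this $j$. An interval to its left ends at or before $2m$, so its last forward transition has density at most $\Lambda$ on $\mathcal A_1$. Integrating out its interior coordinates therefore leaves a factor at most $\Lambda$. The same holds for each interval to the right, using $\mathcal A_2$. The selected interval contributes at most $\sup_{\mathbb B^2}\mathcal M_{j-i}$. If $m\le j\le2m$, it also contributes at most $n\Lambda\le n^2$.

If some interval meeting $[m,2m]$ has length at least $\sqrt m$, select it. Then \eqref{eq:mix} gives $\sup\tilde{\mathcal G}_I\le\{1+o(1)\}\Lambda^{|I|}$. Otherwise $I$ has at least $\sqrt m-1$ points in $[m,2m]$. Selecting an interval that ends at one of them gives $\sup\tilde{\mathcal G}_I\le n^2\Lambda^{|I|}$. Consequently,
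\[
\frac{\E W^2}{\E W}\le\{1+o(1)\}(1+n^{-\eta/4})^{3m}+n^2\sum_{j\ge\sqrt m-1}(3mn^{-\eta/4})^j=1+o(1).
\]
It follows that $P(W>0)\ge(\E W)^2/\E W^2\ge1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $\theta\asymp\omega$. Simultaneously for all pairs $i,j$ in a common oracle cluster,
\[
R_{ij}\le n^{o_P(1)}\exp\{-p\,\ell_\theta(v_i\vee v_j\vee1)/2\}.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$ and distinct $i,j\in V_k^0$. Condition on $\xi_i,\xi_j$, and suppose $v=v_i\vee v_j\vee1\le2+3c$. Take $a=(1-\eta)a(v)$. Convexity of $\kappa$ and the bound $\theta^2(p+N)\precsim N$ give
\[
\kappa(a,v)\le(1-\eta)\kappa(a(v),v)\le(1-\eta)c,\qquad \theta pD(a,v)\le\theta pD(a(v),v)+O(\eta N).
\]
From the other points of $V_k^0$, form as many disjoint groups of size $(3m-1)n'$ as possible, with $m,n'$ as in Lemma~\ref{lem:path}. Their number $J$ satisfies
\[
J\ge e^{p\{c-\kappa(a,v)\}/2}\,n^{-\eta/2-o(1)}\ge n^{\eta/3}.
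\]
Independently, each group contains a path from $\xi_i$ to $\xi_j$ satisfying \eqref{eq:step} with probability at least $3/4$. By Hoeffding's inequality, at least half of them do, except with probability $e^{-J/8}$. These paths share only their endpoints, so
\[
R_{ij}\le\frac{6m}J\,e^{\{\theta pD(a,v)+\eta N\}/2}\le n^{O(\eta)}e^{-p\ell_\theta(v)/2}
\]
by Lemma~\ref{lem:ell}. A union bound over the pairs completes the proof, since $\eta$ is arbitrary.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} reduces consistency of the BSF with a symmetric kernel to estimates of resistances and cuts, for any law of the data. Theorem~\ref{thm:gauss} carries out these estimates for one family. Its sharp constant requires a common spherical covariance of known scale and clusters of size $n^{1-o(1)}$. For general covariances and cluster sizes, we have given the exact criterion and a sufficient separation, but no explicit threshold. We have not studied the window $\Delta=\{1+o(1)\}\Delta_*$, or the misclassification rate below it. Finally, Theorem~\ref{thm:main} permits root kernels that are far from flat. It would be useful to know whether giving small root weight to outlying points lowers the threshold in high dimensions.

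\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\numberwithin{equation}{section}

\section{Properties of the threshold}\label{sec:thr}

Write $\bar\theta=\bar v-1$. Since $\phi(1+x)\le x^2/2\le\phi(1+x+x^2/2)$ for $x\ge0$,
\begin{equation}\label{eq:vbar}
\sqrt{2c}\le\bar\theta\le\sqrt{2c}+c,\qquad p\bar\theta\le2H.
\end{equation}
For $0<a<1$, define
\[
\tau_0(a)=\frac{1+a}a\{c-\log(1-a^2)\},\qquad \psi(a)=\frac{2a(1+a)}{1-a}.
\]
We have $-\phi(1+\theta)-h_\theta(1+\theta)=2\log(1+\theta)-c$. Substituting this value for $\Gamma(\theta)$ in the definition of $\tau(\theta)$ gives $\tau_0(\theta/(1+\theta))$. As $\ell_\theta\le h_\theta$, it follows that
\begin{equation}\label{eq:ann}
\tau(\theta)\ge\tau_0\big(\theta/(1+\theta)\big)\qquad\text{for }0<\theta\le\bar\theta.
\end{equation}
The function $\psi$ increases from $0$ to $\infty$, and for any $t>0$,
\begin{equation}\label{eq:psi}
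\frac d{da}\Big\{\frac{ta}{1+a}+\log(1-a^2)\Big\}=\frac{t-\psi(a)}{(1+a)^2}.
\end{equation}

\begin{lemma}\label{lem:thr}
The value $\theta_*$ exists. With $a_*=\theta_*/(1+\theta_*)$,
\[
\tau_0(a_*)\le\tau(\theta_*)\le\tau_*,\qquad \theta_*\asymp\omega,\qquad p\tau_*\asymp H.
\]
If $c\ge c^\dagger$, then $\Gamma(1)=2\log2-c$ and $\tau_*=4c$.
\end{lemma}

\begin{proof}
First let $c\ge c^\dagger$. Since $\sup_{v>0}\{bv-\phi(v)\}=-\log(1-b)$ for $b<1$,
\[
\Gamma(1)\le\sup_{0<s\le1}\Big\{\log\frac{1+s}s-\frac{c-\log(1+s)}s\Big\}.
\]
The expression in braces has derivative $\{c-\log(1+s)\}/s^2>0$, so $\Gamma(1)\le2\log2-c$. Taking $v=2\le\bar v$ gives equality. Hence $\tau(1)=\tau_0(1/2)=3c+c^\dagger\le4c$, and all claims follow.

Now let $c<c^\dagger$. The function $\tau$ is continuous, and it diverges at zero by \eqref{eq:ann}. Thus $\theta_*$ exists, and $\tau_0(a_*)\le\tau(\theta_*)$. To prove $\tau(\theta_*)\le\tau_*$, it suffices to show the following for $t\ge4c$: if $\tau(\theta)\le t$ for some $\theta>\bar\theta$, then $\tau(\bar\theta)\le t$.

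The inequality $\tau(\theta)\le t$ is equivalent to
\[
\chi(\theta)+\frac{\Gamma(\theta)}\theta\le0,\qquad\text{where }\chi(\theta)=\frac{2c-\log(1+2\theta)}\theta-\frac t{1+2\theta}.
\]
The ratio $\Gamma(\theta)/\theta$ is nondecreasing, because $-\phi(v)/\theta$ and $-\ell_\theta(v)/\theta$ are. For $\theta\ge\bar\theta$, the bounds $t\ge4c$ and $c\le\phi(1+\theta)$ give
\[
\theta^2(1+2\theta)^2\chi'(\theta)\ge F(\theta):=(1+2\theta)^2\log(1+2\theta)-2\theta(1+2\theta)-2(1+4\theta)\phi(1+\theta).
\]
Here $F(0)=F'(0)=0$. With $z=1/(1+\theta)$, we have $\log(1+2\theta)\ge2(1-z)$, so
\[
F''(\theta)=8\log(1+2\theta)-12+8z+6z^2\ge4-8z+6z^2>0.
\]
Thus $\chi$ increases on $[\bar\theta,\infty)$, which proves the implication.

For the orders of magnitude, $\ell_\theta(v)\ge-\theta(1+v)$ gives $\Gamma(\theta)\le\theta(2+\bar\theta)$. Together with $\log(1+2\theta)\ge2\theta-2\theta^2$ and \eqref{eq:vbar}, this gives $\tau(\sqrt c)\precsim\sqrt c$. On the other hand, $\tau_*\ge\tau_0(a_*)\ge c/a_*+a_*\ge2\sqrt c$. Hence $\tau_*\asymp\sqrt c$ and $\sqrt c\precsim a_*\le\theta_*\le\bar\theta\precsim\sqrt c$.
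\end{proof}

The next lemma will show that the transfer term $T$ imposes no further condition at $\theta_*$.

\begin{lemma}\label{lem:alt}
Let $\bar a=a_*\wedge\frac12$. Then $c\le\bar a(1-\bar a)\tau_*$. Moreover, each $a\in(0,1/2]$ satisfies at least one of
\begin{equation}\label{eq:alt}
c\le a(1-a)\tau_*,\qquad \phi(1-a)-\log(1-a^2)\le a\Big(1-\frac a{1-a^2}\Big)\tau_*.
\end{equation}
\end{lemma}

\begin{proof}
If $\bar a=1/2$, the first claim is $\tau_*\ge4c$. Otherwise $c<c^\dagger$ and $z=a_*^2<1/4$. Then
\[
a_*(1-a_*)\tau_*\ge a_*(1-a_*)\tau_0(a_*)=(1-z)\{c-\log(1-z)\}\ge c,
\]
because $-(1-z)\log(1-z)/z$ is decreasing and equals $c^\dagger$ at $z=1/4$.

For the second claim, let $x$ solve $\psi(x)=\tau_*$. By $\tau_0(a_*)\le\tau_*$ and \eqref{eq:psi},
\[
c\le\frac{a_*\tau_*}{1+a_*}+\log(1-a_*^2)\le\frac{x\tau_*}{1+x}+\log(1-x^2)\le\frac{2x^2}{1-x}-x^2=\frac{x\tau_*}2 .
\]
If $x\le2a(1-a)$, the first inequality in \eqref{eq:alt} holds. Otherwise $x>2a(1-a)\ge a$, so $\tau_*=\psi(x)\ge4a(1+a)$. The right side of the second inequality is then at least $4a^2\{1-a^2/(1-a)\}\ge2a^2$. Its left side is a power series with nonnegative coefficients that starts at $a^2$, and it equals $\log(8/3)-1/2<1/2$ at $a=1/2$. It is therefore at most $2a^2$.
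\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Let $c_*=2/\alpha_*$, and let $x$ attain the maximum defining $\alpha_*$. Taking $a=1/2$ shows that $c_*\le c^\dagger$. The inequality $\tau_0(a)\le4c$ is equivalent to
\[
c(3a-1)\ge-(1+a)\log(1-a^2).
\]
If $c<c_*$, it fails for every $a$, and so $\tau_*/c\ge\min_a\tau_0(a)/c>4$. This minimum is nonincreasing in $c$, which also proves the second assertion. By Lemma~\ref{lem:thr}, it remains to show that $\tau_*=4c$ for $c_*\le c<c^\dagger$.

The function $4c_*a/(1+a)+\log(1-a^2)$ attains its maximum $c_*$ at $a=x$. By \eqref{eq:psi}, $\psi(x)=4c_*<3.46<\psi(8/15)$. Hence $x<8/15$ and $\theta:=x/(1-x)<8/7$. Convexity and $\phi(7/15)<4/15$ give $\phi(1-x)\le x/2$, so
\[
\kappa(x,1+\theta)=\frac{x^2}{1-x}+\phi(1-x)\le\frac{\psi(x)}4\le c.
\]
For this $\theta$, Lemma~\ref{lem:ell} therefore gives $a(1+\theta)=x$ and $\ell_\theta(1+\theta)=h_\theta(1+\theta)$.

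The derivative of $-\phi-\ell_\theta$ is $1/v-1+\theta\{1-a(v)\}$, which vanishes at $v=1+\theta$. We claim that it decreases on $[1,3]$. The function $a(v)$ is continuous and piecewise smooth, and implicit differentiation gives $0\le-a'(v)\le a(v)/(2v)$. Since $a(v)^2v\le c<1$, we have $\theta a(v)v<8\sqrt3/7<2$. Thus $-1/v^2-\theta a'(v)<0$, as claimed.

Finally, $\bar v<3$ because $\phi(3)>c^\dagger$. It follows that $\Gamma(\theta)\le2\log(1+\theta)-c$, and hence $\tau(\theta)\le\tau_0(x)\le4c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
The order of $\Delta_*^2$ is given by Lemma~\ref{lem:thr}. Now let $c\to0$. By the same lemma, $\tau_*=\tau(\theta_*)$ for small $c$, and it suffices to consider $\theta=t\sqrt c$ with $t$ bounded away from zero and $t\le\sqrt2+o(1)$. Write $s=u\sqrt c$ and $v=1+x\sqrt c$, where $0<u\le t$ and $0\le x\le\bar\theta/\sqrt c=\sqrt2+o(1)$. Uniformly in these ranges,
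\[
\phi(v)=\frac{cx^2}2+o(c),\qquad \frac\theta sh_s(v)=-2\theta+ct\Big(\frac1u+\frac{3u}2-x\Big)+o(c).
\]
The maximum of $tx-x^2/2$ is $t^2/2+o(1)$. Since $\log(1+2\theta)=2\theta-2ct^2+o(c)$,
\[
\frac{\tau(\theta)}{\sqrt c}=\frac2t+\frac{5t}2-\min_{0<u\le t}\Big(\frac1u+\frac{3u}2\Big)+o(1).
\]
For $t\le\sqrt{2/3}$, the limit is the decreasing function $1/t+t$. For larger $t$ it is $2/t+5t/2-\sqrt6$. Its unique minimizer is thus $t=2/\sqrt5$, with value $2\sqrt5-\sqrt6$. Both formulas follow from $p\sqrt c=\sqrt{2p\log n}$.
\end{proof}

\section{Proof of the sharp threshold}\label{sec:gaussproof}

We keep the rescaling and notation of Section~\ref{sec:res}. The symbol $c_0$ denotes a sufficiently small universal positive constant.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(i)]
Let $\theta=\theta_*$ and $s_n=ne^{p\Gamma(\theta)/2}$. After rescaling, the prior parameter is $n^{-\eta_0}/s_n$. Since $K_0=n^{o(1)}$, all three priors satisfy $\lambda_+\le n^{-\eta_0+o(1)}/s_n$ and $\lambda_-\le n^{\eta_0}s_n$. Take $\eta_0<c_0\iota$. By Theorem~\ref{thm:main}, it suffices to prove
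\begin{equation}\label{eq:goal}
S\le n^{o_P(1)}s_n,\qquad s_n\E M\le n^{-c_0\iota},\qquad T\to0\text{ in probability}.
\end{equation}

\smallskip\noindent\textit{Step 1: splits.}
Let $\varrho(v)=e^{-p\ell_\theta(v)/2}$, which is increasing, and let $E_j=p\phi(v_j\vee1)/2$. By \eqref{eq:chi}, $P(E_j\ge t)\le e^{-t}$. Hence $\max_jE_j\le N+\sqrt N$ with high probability. On this event, convexity of $\phi$ and \eqref{eq:vbar} give $p(v_j-\bar v)\le2H/\sqrt N$. The definition of $\Gamma$ and the bound $|\ell_\theta'|\le\theta$ then give
\[
\varrho(v_j\vee1)\le\exp\{p\Gamma(\theta)/2+E_j+O(\sqrt N)\}.
\]
Since $\E[e^{E_j};E_j\le2N]\le1+2N$, Markov's inequality yields $\sum_j\varrho(v_j\vee1)\le n^{o_P(1)}s_n$. By Lemma~\ref{lem:res}, $R_{ij}\le n^{o_P(1)}\{\varrho(v_i)+\varrho(v_j\vee1)\}$. So \eqref{eq:GR} gives, simultaneously for all $i$,
\begin{equation}\label{eq:Gbound}
G_i\le n^{o_P(1)}\{\varrho(v_i)+s_n/n\}.
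\end{equation}
Summing over $i$ proves the bound on $S$.

\smallskip\noindent\textit{Step 2: merges.}
A crossing edge satisfies $\E f_{ij}\le(1+2\theta)^{-p/2}\exp[-\theta\Delta^2/\{2(1+2\theta)\}]$. By the definition of $\tau$,
\[
s_n\E M\precsim K_0\exp\Big\{\frac{\theta\{p\tau(\theta)-\Delta^2\}}{2(1+2\theta)}\Big\}.
\]
Lemma~\ref{lem:thr} gives $\Delta^2-p\tau(\theta)\ge2\iota\Delta_*^2$, $\theta\Delta_*^2\asymp N$ and $\theta\precsim1$. This proves the bound on $M$.

\smallskip\noindent\textit{Step 3: transfers.}
We have $\sum_ib_i\precsim nM$. By \eqref{eq:Gbound} and Step~2, it is enough to show that $\sum_ib_i\varrho(v_i)$ is at most a fixed negative power of $n$ with high probability.

For $i\in V_k^0$ and $k'\ne k$, put
\[
X_{ik'}=\Big\{\varrho(v_i)\sum_{j\in V_{k'}^0}f_{ij}\Big\}^{s(v_i)/\theta}.
\]
The exponents are at most one. So if $\sum_{i,k'}X_{ik'}\le1$, then $\sum_ib_i\varrho(v_i)\le\sum_{i,k'}X_{ik'}$. Write $a_i=a(v_i)$, $\mu=\mu_{k'}-\mu_k$ and $g=\langle\xi_i,\mu\rangle/\|\mu\|$. Subadditivity of $x\mapsto x^{s(v_i)/\theta}$, Lemma~\ref{lem:ell} and \eqref{eq:mgf} give
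\[
\E(X_{ik'}\mid\xi_i)\le\exp\{-a_i(\|\xi_i-\mu\|^2-\|\xi_i\|^2)/2\}=\exp\{-a_i\|\mu\|(\|\mu\|-2g)/2\}.
\]

Let $\mathcal E_{ik'}$ be the event that $|g|\le(1+\iota/2)\Delta_*/2$ and $v_i\le2+3c$. Since $\Delta_*^2\ge8N$ and $K_0=n^{o(1)}$, these events hold simultaneously with high probability. Put $Y=\Delta_*(\Delta_*-2g)/2$ and $Y_+=Y\vee0$. On $\mathcal E_{ik'}$,
\[
\|\mu\|(\|\mu\|-2g)/2\ge Y_++\iota\Delta_*^2/4,\qquad a_i\Delta_*^2\asymp N,\qquad Y_+\precsim H.
\]
Therefore
\begin{equation}\label{eq:X}
\E[X_{ik'};\mathcal E_{ik'}]\le n^{-c_0\iota}\,\E[e^{-a_iY_+};\mathcal E_{ik'}].
\end{equation}
For a deterministic $a\in(0,1/2]$, Gaussian integration gives
\begin{align}
n\,\E e^{-aY}&=\exp\Big[\frac p2\{c-a(1-a)\tau_*\}\Big],\label{eq:E1}\\
\E e^{p\kappa(a,v_i)/2-aY}&=\exp\Big[\frac p2\Big\{\phi(1-a)-\log(1-a^2)-a\Big(1-\frac a{1-a^2}\Big)\tau_*\Big\}\Big].\label{eq:E2}
\end{align}

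By Lemma~\ref{lem:alt} and \eqref{eq:E1} at $a=\bar a$, the event $\{a_i\ge\bar a\}$ contributes at most $1/n$ to the last expectation in \eqref{eq:X}. For the rest, divide $(0,\bar a]$ into $\lceil N\rceil$ equal intervals. Suppose $a_i<\bar a$ lies in the interval with right endpoint $a$. Then $a_i=a^\circ(v_i)$, so $e^{p\kappa(a,v_i)/2}\ge n$. Also $(a-a_i)Y_+\precsim\omega H/N\precsim1$ on $\mathcal E_{ik'}$, so $e^{-a_iY_+}\precsim e^{-aY}$. The contribution of this interval is thus at most $O(1/n)$ times the smaller of \eqref{eq:E1} and \eqref{eq:E2}. By \eqref{eq:alt}, that minimum is at most one.

Summing over the intervals and over $(i,k')$ gives $\sum_{i,k'}\E[X_{ik'};\mathcal E_{ik'}]\precsim K_0Nn^{-c_0\iota}$. Markov's inequality completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}(ii)]
Label the clusters so that $\|\mu_1-\mu_2\|=\Delta$. Passing to subsequences, we may treat the cases $\tau_*=4c$ and $\tau_*>4c$ separately.

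\smallskip\noindent\textit{Case 1: $\tau_*=4c$.}
This is the usual information-theoretic obstruction \citep[cf.][]{CY21}, which we prove in the form needed here. The procedure is equivariant under reordering of the data. Its expected mass on the truth is therefore unchanged if the split of $V_1^0\cup V_2^0$ into ordered parts of sizes $n_1,n_2$ is drawn uniformly at random. Let $P_*(\cdot\mid y^{(n)})$ be the conditional law of this split given the data, with the means known.

A point of either cluster is at least as close to the other mean as to its own with probability at least
\[
P\{\Normal(0,1)\ge\Delta/2\}\ge n^{-(1-\iota)^2-o(1)}.
\]
With high probability, both clusters contain at least $n^{\iota/2}$ such points. Exchanging one such point from each cluster does not decrease the Gaussian likelihood. So with high probability, the true split has $P_*$-probability at most $n^{-\iota/2}$. Each partition corresponds to at most two splits $z$. Hence the expected mass on the truth is at most
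\[
o(1)+\E\sum_zP_*(z\mid y^{(n)})\,1\{P_*(z\mid y^{(n)})\le n^{-\iota/2}\}\,\Pi(z\mid y^{(n)})\le o(1)+2n^{-\iota/2}.
\]

\smallskip\noindent\textit{Case 2: $\tau_*>4c$.}
Now $c<c^\dagger$, $\omega=\sqrt c$, and $\Delta^2\precsim H\asymp\sqrt{pN}\precsim p$. Moreover, $\Delta^2\le(1-\iota)p\tau(\theta)$ for every $\theta>0$. Define
\[
\Sigma(\theta)=\sum_{i\in V_1^0,\,j\in V_2^0}f_{ij},\qquad
f_{\max}(\theta)=\max_{i\in V_1^0,\,j\in V_2^0}f_{ij},\qquad
U(\theta)=\frac1{n_1}\sum_{i\in V_1^0}\frac1{d_i}.
\]
By \eqref{eq:GR} and $R_{ij}\ge1/d_i$, we have $S\succsim n_1U$. Also $M\succsim\Sigma/n_1$. In view of \eqref{eq:anyprior}, it suffices to prove that
\begin{equation}\label{eq:unif}
\inf_{\theta>0}\Sigma(\theta)U(\theta)\to\infty\quad\text{in probability.}
\end{equation}

For $i\in V_1^0$ and $j\in V_2^0$, let $X=\|y_i-y_j\|^2/2$, and set
\[
\Psi(u)=\log\E e^{-uX}=-\frac p2\log(1+2u)-\frac{u\Delta^2}{2(1+2u)},\qquad \mathcal K(u)=u\Psi'(u)-\Psi(u).
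\]
Then $\mathcal K(0)=0$, $\mathcal K'(u)=u\Psi''(u)>0$ and $\mathcal K(u)\ge p\,\phi(1/(1+2u))/2$. The root $\theta^\circ$ of $\mathcal K=2N$ is therefore bounded. It follows that $\Psi''\asymp p$ on $[0,\theta^\circ]$, and hence $\theta^\circ\asymp\omega$. In Steps~1 and 2, fix $t\in(0,1]$ and a small $\eta>0$, and let $\theta=t\theta^\circ$.

\smallskip\noindent\textit{Step 1: close pairs between the clusters.}
Put $u=(1-\eta)\theta$, so that $2N-\mathcal K(u)\succsim\eta t^2N$. Let $\mathbb Q$ have density $\mathcal L=e^{-uX-\Psi(u)}$ with respect to the law of $(y_i,y_j)$, with marginal densities $\mathcal L_1$ and $\mathcal L_2$. Under $\mathbb Q$, $\log\mathcal L$ has mean $\mathcal K(u)$ and variance $u^2\Psi''(u)=O(N)$.

The means of $\log\mathcal L_1$ and $\log\mathcal L_2$ are equal by symmetry. Their sum is at most $\mathcal K(u)$, because mutual information is nonnegative. By \eqref{eq:mgf}, $\log\mathcal L_1$ is a constant minus $u\|y_i-\mu_2\|^2/\{2(1+u)\}$. Under $\mathbb Q$, the vector $y_i-\mu_2$ is Gaussian with covariance at most $I_p$ and mean of norm at most $\Delta$. Thus $\log\mathcal L_1$ has variance $O(u^2p)=O(N)$, and so does $\log\mathcal L_2$. By Chebyshev's inequality, the set
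\[
\mathcal A=\big\{|\log\mathcal L-\mathcal K(u)|\le N^{2/3},\ \ \log(\mathcal L_1\vee\mathcal L_2)\le\mathcal K(u)/2+N^{2/3}\big\}
\]
satisfies $\mathbb Q(\mathcal A)\to1$.

Let $W$ be the average of $\mathcal L1_{\mathcal A}$ over the $n_1n_2$ pairs. Then $\E W\to1$. Only pairs sharing an index are dependent, so
\[
\operatorname{Var}W\le e^{N^{2/3}}\Big\{\frac{e^{\mathcal K(u)}}{n_1n_2}+\frac{e^{\mathcal K(u)/2}}{n_1}+\frac{e^{\mathcal K(u)/2}}{n_2}\Big\}\to0.
\]
With high probability $W\ge1/2$, and then at least $e^{2N-\mathcal K(u)-o(N)}\ge1$ pairs lie in $\mathcal A$. Each of them has $-\theta X\ge\theta\Psi'(u)-o(N)\ge\theta\Psi'(\theta)-O(\eta N)$. Since $\mathcal K(u)\le\mathcal K(\theta)$, $\mathcal K(\theta^\circ)=2N$, and $\eta$ is arbitrary,
\begin{equation}\label{eq:Sigma}
\log\Sigma(\theta)\ge2N+\Psi(\theta)-o_P(N),\qquad \log f_{\max}(\theta^\circ)\ge2N+\Psi(\theta^\circ)-o_P(N).
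\end{equation}

\smallskip\noindent\textit{Step 2: points of small degree.}
Let $\hat v\in[1,\bar v]\subset[1,3]$ attain $\Gamma(\theta)$. Put $v=1+(1-\eta)(\hat v-1)$ and $v_-=v-2v/\sqrt p$. By convexity and \eqref{eq:vbar},
\[
\phi(v)\le(1-\eta)\phi(\hat v)\le(1-\eta)c,\qquad p(\hat v-v_-)=O(\eta H).
\]
Under $\Normal(0,vI_p)$, the set $\{\xi:|\|\xi\|^2/p-v|\le2v/\sqrt p\}$ has probability at least $1/2$. On this set, the density of $\Normal(0,I_p)$ relative to $\Normal(0,vI_p)$ is at least $\exp\{-p\phi(v)/2-(v-1)\sqrt p\}$. Hence
\[
q:=P(v_i\ge v_-)\ge e^{-p\phi(v)/2-O(\sqrt N)},\qquad n_1q\to\infty.
\]
With high probability, at least $2n_1q/3$ points of $V_1^0$ satisfy $v_i\ge v_-$.

Let $s=s(\hat v)$, so that $s\asymp\theta$ by Lemma~\ref{lem:ell}. On $\{v_i\ge v_-\}$, subadditivity and \eqref{eq:mgf} give $\E(d_i^{s/\theta}\mid\xi_i)\le e^{ph_s(v_-)/2}$. The expected number of points with $v_i\ge v_-$ and $d_i^{s/\theta}>Ne^{ph_s(v_-)/2}$ is therefore at most $n_1q/N$. So with high probability, at least $n_1q/3$ points satisfy
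\[
\log d_i\le\frac\theta s\Big\{\frac p2h_s(v_-)+\log N\Big\}\le\frac p2\ell_\theta(\hat v)+O(\eta N).
\]
Since $\eta$ is arbitrary,
\begin{equation}\label{eq:U}
\log U(\theta)\ge p\Gamma(\theta)/2-o_P(N).
\end{equation}

\smallskip\noindent\textit{Step 3: all bandwidths.}
For every $\theta>0$,
\begin{equation}\label{eq:margin}
2N+\Psi(\theta)+\frac p2\Gamma(\theta)=\frac{\theta\{p\tau(\theta)-\Delta^2\}}{2(1+2\theta)}\ge\frac{\iota p}2\cdot\frac{\theta\tau(\theta)}{1+2\theta}\ge c_0\iota N.
\end{equation}
For $\theta\le\bar\theta$, the last step follows from \eqref{eq:ann}, which gives $\theta\tau(\theta)/(1+2\theta)\ge c$. For $\theta>\bar\theta$, it follows from $\bar\theta\ge\sqrt{2c}$ and $\tau(\theta)\ge\tau_*\ge2\sqrt c$.

By \eqref{eq:chi}, the Gaussian tail bound and $\Delta^2\precsim H$, with high probability every pair of distinct points in $V_1^0\cup V_2^0$ satisfies $\|y_i-y_j\|^2/2=p+O(H)$. The derivatives of $-\log\Sigma$ and $\log U$ in $\theta$ are both weighted averages of these numbers. So $\log(\Sigma U)$ is Lipschitz with constant $O(H)=O(N/\theta^\circ)$. Apply \eqref{eq:Sigma}--\eqref{eq:margin} at the points $j\theta^\circ/J$, $j\in[J]$, where $J$ is a large constant depending on $\iota$. With high probability,
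\[
\inf_{0<\theta\le\theta^\circ}\Sigma(\theta)U(\theta)\ge n^{c_0\iota/2},\qquad f_{\max}(\theta^\circ)U(\theta^\circ)\ge n^{c_0\iota/2}.
\]

Finally, let $\theta=z\theta^\circ$ with $z\ge1$. Then $d_i(\theta)\le d_i(\theta^\circ)^z$, so Jensen's inequality gives $U(\theta)\ge U(\theta^\circ)^z$. Also $\Sigma(\theta)\ge f_{\max}(\theta^\circ)^z$. Hence $\Sigma(\theta)U(\theta)\ge n^{c_0\iota/2}$ on the same event. This proves \eqref{eq:unif} and the theorem.
\end{proof}

\end{document}
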